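\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tX}{\widetilde X}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Int}{int}

\title[Injective analytic and continuous endomorphisms]
{Injective analytic and continuous endomorphisms of real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that an injective real analytic self-map $f$ of a real algebraic
set $X$ is a homeomorphism as soon as infinitely many of the images
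$f^k(X)$ are analytically constructible. In particular every analytic
bijection of $X$ is a homeomorphism. The result holds for locally
arc-symmetric subanalytic maps. It extends Parusi\'nski's theorem on
injective regular self-maps, and requires of $f$ neither
semi-algebraicity nor any condition at infinity. We also show that an
arbitrary continuous bijection of $X$ is a homeomorphism if $X$ has pure
dimension, or dimension at most two, or is a complex algebraic set. This
fails for the union of a hyperplane and a plane in $\R^4$, even for
semi-algebraic or $C^\infty$ bijections.
\end{abstract}

\maketitle

Injective polynomial maps $\R^n\to\R^n$ are surjective. This is due to
Newman \cite{newman} (1960) for $n=2$ and to Bia{\l}ynicki-Birula and
Rosenlicht \cite{birula} (1962) for all $n$. The same holds for regular
self-maps of complex varieties (Ax \cite{ax}, Grothendieck), of
non-singular real varieties (Borel \cite{borel}), and of all real
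varieties (Kurdyka \cite{kurdyka2}). Kurdyka's proof uses the
arc-symmetric sets of \cite{kurdyka1}, which had been applied to self-maps
of $\R^n$ in \cite{kurdykarusek}. In 2002 Parusi\'nski
\cite[Theorem 5.7]{parusinski} proved that an injective regular self-map
of a real algebraic set is a homeomorphism. His theorem covers the
injective continuous self-maps, with $\AS$ graph, of locally compact $\AS$
sets. Here $\AS$ is the class of semi-algebraic sets that are
arc-symmetric in projective space, and so also at infinity. He proved as
well that a continuous semi-algebraic bijection of a pure-dimensional
Euler set is a homeomorphism \cite[Theorem 5.6]{parusinski}. McCrory and
Parusi\'nski \cite[Theorem 4.6]{weight} later removed continuity from the
surjectivity statement. All these results on singular real sets concern
semi-algebraic maps. Over $\C$ a transcendental result is known: by Cynk
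and Rusek \cite{cynkrusek}, a holomorphic bijection of a quasi-projective
set onto itself is biholomorphic.

In this paper we remove from Parusi\'nski's theorem both the
semi-algebraicity of the map and the conditions at infinity. Let $X$ be a
locally compact semi-algebraic set that is arc-symmetric at its own
points, and let $f:X\to X$ be injective, continuous, subanalytic and
locally arc-symmetric. For instance $X$ may be algebraic and $f$ analytic.
Our main result, theorem \ref{main}, says that \emph{$f$ is a
homeomorphism if and only if $f^k(X)$ is a locally arc-symmetric
subanalytic subset of $X$ for infinitely many $k$.} Some condition on the
images is needed, as the exponential function shows. Ours holds if $f$ is
regular or has $\AS$ graph, and it holds trivially if $f$ is surjective.

One may then ask whether every continuous bijection of a real algebraic
set is a homeomorphism. Spaces with this property are called reversible
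\cite{rajagopalan}; see \cite{doylehocking} for the case of manifolds with
boundary. We show in theorem \ref{reversible} that a continuous bijection
of an Euler set is a homeomorphism exactly when it preserves the local
dimension. This is automatic in pure dimension, in dimension at most two,
and for complex algebraic sets. It is not automatic in any dimension
$\ge3$, by theorem \ref{counter}. So in \cite[Theorem 5.6]{parusinski}
the semi-algebraicity of the map can be dropped, but the purity of
dimension cannot.

Section \ref{TP} contains the topological tools. One is Borel's count of
cycles. The other, proposition \ref{criterion}, is a criterion for a
continuous bijection to be open. It develops the idea of propagation along
strata of \cite[Lemma 5.5]{parusinski}. In section \ref{Symmetric} we
adapt Kurdyka's description of arc-symmetric sets by resolution of
singularities to subanalytic subsets. In section \ref{Branches} we
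separate the local branches of $X$ and obtain a space on which $f$ becomes
open. It plays the role that the normalization has in Borel's treatment of
complex varieties.

The main theorem is proven in section \ref{Proof}. As in
\cite{parusinski}, we induct on dimension using an invariant subset
$Z\subset X$. The new difficulty is that the images of $Z$ are not known
to be even subanalytic, so the inductive assumption does not apply to $Z$
at once. We first show that $f(X\setminus Z)=X\setminus Z$, by using
Borel's count once for the forward and once for the backward iterates.
Arbitrary continuous maps are treated in section \ref{Euler}, which
depends only on section \ref{TP}. The counterexamples are in section
\ref{Examples}.

\smallskip \emph{Notation and terminology.} We write $H_i$ for
Borel-Moore homology with $\Z_2$ coefficients \cite{borelmoore}, and $f^k$
for the $k$-th iterate of $f$. A set $A$ is \emph{invariant} if
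$f(A)\subset A$. Simplices are open, and a closed simplex is the closure
of a simplex in the set under consideration. Triangulations are finite for
semi-algebraic sets \cite{BCR} and locally finite for subanalytic ones
\cite{hironaka2}. For subanalytic sets we refer to \cite{BM}. Statements
of \cite{parusinski} are numbered as in its arXiv version.

\bigskip
\section{Topological preliminaries}
\label{TP}
\medskip

A closed subset $F$ of a locally compact space $W$ gives an exact sequence
\begin{equation}\label{exact}
\cdots\to H_{i+1}(W\setminus F)\to H_i(F)\to H_i(W)\to
H_i(W\setminus F)\to\cdots .
\end{equation}
The homology of a locally compact semi-algebraic set is
finite-dimensional.

\begin{defn}
A locally compact space $W$ is a \emph{$d$-cycle} if it contains a dense
open topological $d$-manifold whose fundamental class is the restriction
of a class $[W]\in H_d(W)$.
\end{defn}

A non-empty open subset of a $d$-cycle $W$ is a $d$-cycle, and the
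restriction of $[W]$ to it is non-zero. A triangulated locally compact
space of pure dimension $d$ is a $d$-cycle if and only if each
$(d-1)$-simplex is a face of an even number of $d$-simplices. We use the
argument of \cite{borel} in the following form.

\begin{lem}\label{count}
Let $F$ be closed in a locally compact space $W$. Let
$\Gamma_1,\dots,\Gamma_r$ be $d$-cycles, closed in $F$, each of which
contains a non-empty open subset of $F$ disjoint from the other ones. Then
$$
r\le\dim H_d(W)+\dim H_{d+1}(W\setminus F).
$$
\end{lem}

\begin{proof}
Restriction to these open subsets shows that the classes $[\Gamma_i]$ are
linearly independent in $H_d(F)$. Now use \eqref{exact}.
\end{proof}

The next lemma is a version of the invariance of domain, cf.
\cite[Lemma 1.6]{parusinski}.

\begin{lem}\label{domain}
An injective continuous map $g$ from a $d$-cycle $W$ to $\R^d$ is open.
\end{lem}

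\begin{proof}
Let $C$ be a compact neighbourhood of $x\in W$, and $D$ an open ball about
$g(x)$ disjoint from $g(C\setminus\Int C)$. Then $F=g(C)\cap D$ is closed
in $D$ and homeomorphic to a non-empty open subset of $W$, so
$H_d(F)\ne0$. If $F\neq D$, then $H_d(D)\to H_d(D\setminus F)$ is
injective and $H_{d+1}(D\setminus F)=0$, contrary to \eqref{exact}.
\end{proof}

Let $g$ be an injective continuous map on a locally compact space $W$. The
\emph{image germ} $g(W,x)$ is the germ at $g(x)$ of $g(C)$, where $C$ is a
compact neighbourhood of $x$ in $W$. It does not depend on $C$, and $g$
maps $(W,x)$ homeomorphically onto it. It may be smaller than the germ of
$g(W)$.

\begin{lem}\label{simplicial}
Let $W$ be a locally compact semi-algebraic set of pure dimension $d$. Let
$P$ be a triangulated semi-algebraic set of dimension $d$ and $P'$ the
union of its $d$-simplices. Let $g:W\to P$ be injective and continuous,
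and suppose that $g\inv(P')$ is a $d$-cycle. Then each $g(W,x)$ is the
germ of a union of closed $d$-simplices.
\end{lem}

\begin{proof}
Let $C$ be a compact neighbourhood of $x$. Choose an open neighbourhood
$D$ of $g(x)$ that is disjoint from $g(C\setminus\Int C)$ and meets each
simplex in a connected set. For a $d$-simplex $\sigma$, the set
$g(C)\cap\sigma\cap D$ is closed in $\sigma\cap D$, and open by lemma
\ref{domain}. So it is empty or equal to $\sigma\cap D$. Moreover
$g\inv(P')$ is dense in $W$, because a $d$-ball does not embed in a
polyhedron of dimension $d-1$. Hence $g(C)\cap D$ is the closure in $D$ of
a union of sets $\sigma\cap D$.
\end{proof}

\begin{prop}\label{criterion}
Let $f$ be a continuous bijection of a locally compact semi-algebraic set
$X$ onto itself. Suppose that $X$ is a finite union of closed invariant
semi-algebraic sets $\Sigma_i$ of pure dimension $d_i$. Suppose that each
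$\Sigma_i$ has a closed invariant semi-algebraic subset $\partial_i$ of
dimension $<d_i$, possibly empty, such that $\Sigma_i\setminus\partial_i$
is a $d_i$-cycle. Then $f$ is a homeomorphism.
\end{prop}

\begin{proof}
Triangulate $X$ compatibly with all $\Sigma_i$ and $\partial_i$. Under
$f^k:\Sigma_i\to\Sigma_i$, the inverse image of the $d_i$-simplices is an
open subset of $\Sigma_i\setminus\partial_i$. So by lemma \ref{simplicial}
the germ
$$
G_k(y)=f^k\big(X,f^{-k}(y)\big),\qquad y\in X,
$$
is the germ of a union of closed simplices. Let $I_k(y)$ be the set of
simplices adherent to $y$ whose germs at $y$ lie in $G_k(y)$.

We claim that $I_k$ is constant on each simplex $\sigma$. Let
$y\in\sigma$ and let $C$ be a compact neighbourhood of $f^{-k}(y)$. Near
$y$ the set $f^k(C)$ is a union of closed simplices containing $y$, so it
contains every $y'\in\sigma$ close to $y$. Such a $y'$ is the image of an
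interior point of $C$. Hence $G_k(y')$ is the germ of $f^k(C)$ at $y'$,
and $I_k(y')=I_k(y)$. The claim follows since $\sigma$ is connected.

Now $G_{k+1}(y)\subset G_k(y)$ and there are finitely many simplices.
Hence there is $k$ such that $G_{k+1}(y)=G_k(y)$ for all $y\in X$. For
$y=f^{k+1}(x)$ this says that $f^k$ sends $f(X,x)$ and $(X,f(x))$ to the
same germ. Therefore $f(X,x)=(X,f(x))$ for all $x$, and $f$ is open.
\end{proof}

\bigskip
\section{Symmetric Sets and Maps}
\label{Symmetric}
\medskip

A locally compact semi-algebraic set $X\subset\R^N$ is closed in the open
semi-algebraic set $\Omega=\R^N\setminus(\overline X\setminus X)$. From
now on ``closed'' and ``subanalytic'' refer to $\Omega$. Thus nothing is
required of a subanalytic subset of $X$ at infinity, or at the points of
$\overline X\setminus X$. A continuous map $X\to X$ is subanalytic if its
graph is subanalytic in $\Omega\times\Omega$. Such maps are stable by
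composition, and inverse images of subanalytic sets under them are
subanalytic. So are the images of compact subanalytic sets. Subsets of a
projective space are included by embedding that space in some $\R^N$.

A \emph{half-arc} with origin $x\in\Omega$ is the germ at $x$ of
$\gamma((0,\varepsilon))$, where $\gamma$ is a non-constant analytic arc,
$\gamma(0)=x$, and $\varepsilon$ is small. A subanalytic curve germ,
without its origin, is a finite union of half-arcs. A half-arc is either
contained in or disjoint from a given subanalytic set. By Puiseux' theorem
a half-arc $h$ has an injective analytic parametrization $\gamma_0$
through which all its analytic parametrizations factor. The half-arc
defined by $\gamma_0(-t)$ is the \emph{opposite} $h^*$ of $h$. We have
$h^*\ne h$ and $h^{**}=h$. The two halves of a non-constant analytic arc
are equal or opposite.

\begin{defn}
A subanalytic set $B\subset\Omega$ is \emph{locally arc-symmetric}, or
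\emph{symmetric} for short, if $h\subset B$ implies $h^*\subset B$ for
every half-arc $h$ with origin in $\Omega$. Let $X$ be symmetric. An
injective map $f:X\to X$ is \emph{symmetric} if it is continuous and
subanalytic and $f(h^*)=f(h)^*$ for every half-arc $h\subset X$.
\end{defn}

Both conditions are local. Symmetric sets form a Boolean algebra. It
contains the analytic subsets of $\Omega$, and the traces on $\Omega$ of
the $\AS$ sets and of the arc-symmetric sets of \cite{kurdyka1}. Symmetric
maps are stable by composition, and inverse images of symmetric sets under
them are symmetric.

An injective analytic map is symmetric, since it sends injective analytic
arcs to injective analytic arcs. The same holds for injective continuous
subanalytic arc-analytic maps. An injective continuous map with symmetric
graph is symmetric too. Indeed, the half-arc of the graph over $h$ is half
of an injective analytic arc $(\gamma,f\circ\gamma)$ in the graph, and
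then both $\gamma$ and $f\circ\gamma$ are injective.

\begin{lem}\label{dichotomy}
Let $M$ be a connected analytic manifold, $\rho:M\to\Omega$ an analytic
map, and $B$ a symmetric set. Then $\rho\inv(B)$ or its complement is
nowhere dense in $M$. In particular, if $B$ is closed and $\rho\inv(B)$
has an interior point, then $\rho(M)\subset B$.
\end{lem}

\begin{proof}
Triangulate $M$ compatibly with $\rho\inv(B)$. If the claim fails, some
simplex of codimension one lies between a top-dimensional simplex inside
$\rho\inv(B)$ and one outside. A short analytic arc crossing it
transversally at a generic point is sent by $\rho$ to an arc with exactly
one half in $B$. This is impossible.
\end{proof}

\begin{lem}\label{pairs}
Let $B\subset X$ be symmetric of dimension $d$, and triangulate $X$
compatibly with $B$. The $d$-simplices of $B$ adjacent to a
$(d-1)$-simplex $\tau$ can be divided into pairs so that the members of a
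pair contain opposite half-arcs with origin in $\tau$. In particular the
closure of the $d$-dimensional part of $B$ is a $d$-cycle.
\end{lem}

\begin{proof}
Let $p$ be a generic point of $\tau$, and $L$ an affine subspace of
complementary dimension transverse to $\tau$ at $p$. By the local
triviality of Whitney stratifications, the germ of $(B\cap L)\setminus p$
at $p$ consists of exactly one half-arc in each adjacent $d$-simplex of
$B$. Since $B\cap L$ is symmetric, $h\mapsto h^*$ is an involution without
fixed points on the set of these half-arcs.
\end{proof}

Let $X$ be symmetric of dimension $n$. We need to know that closures taken
among all closed symmetric sets are still semi-algebraic. For this we use
sheets, in the manner of \cite{kurdyka1}.

Let $V$ be an algebraic set with $\dim V\le j$. By \cite{hironaka1} there
is a proper regular map $\rho:\widetilde V\to V$, with $\widetilde V$
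non-singular of pure dimension $j$ or empty, that has the following
property. For every sufficiently large algebraic $V'\subset V$ of
dimension $<j$, the map $\rho$ is an isomorphism over $V\setminus V'$ and
$\rho\inv(V')$ is nowhere dense. We call $\rho$ a \emph{resolution}. By
properness a half-arc $h\subset V\setminus V'$ lifts to a half-arc
$\tilde h$ of $\widetilde V$. An injective parametrization of $\tilde h$
remains injective near $0$ after composing with $\rho$. Hence
\begin{equation}\label{lift}
\rho(\tilde h^*)=h^* .
\end{equation}

Suppose that finitely many semi-algebraic subsets of $X$ are given. We
construct algebraic sets $V_n\supset\dots\supset V_{-1}=\emptyset$,
starting with the Zariski closure $V_n$ of $X$. Having $V_j$, choose a
resolution $\rho_j$ of it. The images of the connected components of
$\rho_j\inv(\Omega)$ are the \emph{sheets} of level $j$. They are closed
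and semi-algebraic. Consider the traces on $V_j$ of $X$, of the given
sets, and of the sheets of level $\ge j$. Choose $V_{j-1}\subset V_j$ of
dimension $<j$, sufficiently large for $\rho_j$, and containing the
boundaries in $V_j$ of all these traces.

The connected components of the sets $\Omega\cap(V_j\setminus V_{j-1})$
are the \emph{strata}. They are analytic manifolds, finite in number. The
set $X$, the given sets, and all sheets are unions of strata. The inverse
image of a $j$-dimensional stratum $\sigma$ lies in one component
$M_\sigma$ of $\rho_j\inv(\Omega)$, and we put
$\Lambda_\sigma=\rho_j(M_\sigma)$.

\begin{lem}\label{strata}
If $G\subset X$ is closed and symmetric, then so is the union $G^\circ$ of
the strata contained in $G$.
\end{lem}

\begin{proof}
If $\sigma\subset G$ then $\Lambda_\sigma\subset G$ by lemma
\ref{dichotomy}, and so $\Lambda_\sigma\subset G^\circ$. Thus $G^\circ$ is
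a finite union of sheets, hence closed. If $h\subset\sigma$ then
$h^*\subset\Lambda_\sigma$ by \eqref{lift}. Hence $G^\circ$ is symmetric.
\end{proof}

There are only finitely many sets $G^\circ$. So each stratum
$\sigma\subset X$ lies in a smallest closed symmetric set $\hat\sigma$,
namely the intersection of the $G^\circ$ with $G\supset\sigma$. It is a
union of strata. Taking $G=X\cap V_j$ we see that
$\dim\hat\sigma=\dim\sigma$.

\bigskip
\section{Branches}
\label{Branches}
\medskip

In this section $X$ is a locally compact symmetric semi-algebraic set of
dimension $n\ge1$, and $f:X\to X$ is injective and symmetric. The set
$\Sigma=\{x\in X;\ \dim_xX=n\}$ is closed and invariant. It is an
$n$-cycle by lemma \ref{pairs}.

Take a resolution of the Zariski closure $V$ of $X$. Let $S\subset V$ be a
sufficiently large algebraic set of dimension $<n$ containing the boundary
of $X$ in $V$. Let $M$ be the union of those components of the inverse
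image of $\Omega$ that meet the inverse image of $X\setminus S$. By lemma
\ref{dichotomy} the resolution restricts to a proper surjection
$$
\pi:M\to\Sigma,
$$
which is an isomorphism over $X\setminus S$. By Hardt's theorem
\cite[9.3.2]{BCR}, $\pi$ is topologically trivial over each member of a
finite semi-algebraic partition of $\Sigma$. We fix strata as in section
\ref{Symmetric}, compatible with this partition.

Let $x\in\Sigma$ and let $D$ be a small open ball about $x$. Each of the
components $O_1,\dots,O_r$ of $\pi\inv(D)$ contains exactly one component
of $\pi\inv(x)$, and shrinks to it as $D$ shrinks. The sets $\pi(O_i)$ are
closed in $D$ and of pure dimension $n$, and they meet one another only
inside $S$. We call their germs at $x$ the \emph{branches} at $x$. The
germ of $\pi(O_i)$ at another point of $D$ is a union of branches. Since
$\pi$ is trivial over each stratum $\sigma$,
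\begin{equation}\label{clopen}
\pi(O_i)\cap\sigma\ \text{ is open and closed in }\ \sigma\cap D .
\end{equation}

\begin{lem}\label{branch}
The image germ $f(b)$ of a branch $b$ at $x$ is a branch at $f(x)$.
\end{lem}

\begin{proof}
Call a closed subanalytic germ $a\subset(X,x)$ of pure dimension $n$
\emph{almost symmetric} if there is a closed subanalytic germ $E$ of
dimension $<n$ with the following property: for a half-arc $h\subset a$
with origin near $x$, we have $h^*\subset a$ unless $h$ or $h^*$ lies in
$E$. By \eqref{lift} a branch is almost symmetric, with $E=S$.

Conversely, an almost symmetric germ $a$ is a union of branches. Indeed,
repeat the proof of lemma \ref{dichotomy} on $O_i$, with a triangulation
that is also compatible with the nowhere dense set $\pi\inv(E\cup S)$. It
shows that $\pi\inv(a)$ contains $O_i$ or is nowhere dense in $O_i$. As
$a$ has pure dimension $n$, it is the union of the branches of the first
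kind.

Thus the branches are the minimal non-empty almost symmetric germs. On a
compact subanalytic neighbourhood of $x$, the map $f$ is a subanalytic
homeomorphism onto its image, and it commutes with $*$. Hence $f(b)$ is
almost symmetric and contains a branch $b'$. For the same reason the
subgerm of $b$ sent onto $b'$ is almost symmetric. It equals $b$ by
minimality, so $f(b)=b'$.
\end{proof}

Let $\tX$ be the set of pairs $(x,b)$, where $b$ is a branch at
$x\in\Sigma$, and let $\nu(x,b)=x$. The basic neighbourhoods of the point
defined by $O_i$ are the sets
\begin{equation}\label{basis}
\{(x',b');\ x'\in D,\ b'\subset\pi(O_i)\},
\end{equation}
as $D$ shrinks. In other words, $\tX$ is the quotient of $M$ in which each
connected component of a fibre of $\pi$ becomes a point. It is Hausdorff.
Since $\pi$ is proper, $\nu$ is proper and $\tX$ is locally compact. Over
each stratum of $\Sigma$, the map $\nu$ is a trivial finite covering.

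Triangulate $X$ compatibly with the strata. Each simplex of $\Sigma$ has
finitely many lifts to $\tX$. A point of its closure has arbitrarily small
neighbourhoods that meet it in connected sets, so each lift extends
continuously to the closed simplex. Thus $\tX$ is built of lifted
simplices, and a lift of $\sigma$ is adjacent to exactly one lift of each
face of $\sigma$ in $X$. A finite triangulation shows that $H_*(\tX)$ is
finite-dimensional.

\begin{prop}\label{openlift}
The map $\tilde f(x,b)=(f(x),f(b))$ is an open embedding $\tX\to\tX$.
\end{prop}

\begin{proof}
It is defined by lemma \ref{branch}, and injective because $f$ is. Let
$\pi(O)$ and $\pi(O')$ represent $b$ and $f(b)$. Then $f$ maps a small
open neighbourhood $A$ of $x$ in $\pi(O)$ homeomorphically onto an open
neighbourhood of $f(x)$ in $\pi(O')$. Let $x'\in A$. By lemma
\ref{branch}, $f$ sends the branches at $x'$ contained in $\pi(O)$
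bijectively to the branches at $f(x')$ contained in $\pi(O')$. By
\eqref{basis}, $\tilde f$ therefore maps a basis of neighbourhoods of
$(x,b)$ onto a basis of neighbourhoods of its image.
\end{proof}

An analytic arc in $\Sigma$ need not lift to $\tX$. Call a half-arc $h$
\emph{broken} if some branch at its origin contains exactly one of $h$ and
$h^*$.

\begin{prop}\label{Z0}
There is a closed invariant symmetric set $Z_0\subset X$ of dimension $<n$
that is a union of strata, and contains all broken half-arcs and all
points with more than one branch. The set $\Sigma\cup Z_0$ is symmetric.
\end{prop}

\begin{proof}
Let $\G$ be the family of closed symmetric subsets of $X$ that contain
these half-arcs and points. By \eqref{lift}, $X\cap S\in\G$. We show that
$G\in\G$ implies $G^\circ\in\G$. The points with more than one branch form
a union of strata. So it suffices to show that a stratum $\sigma$
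containing a broken half-arc $h$ lies in $G$.

Let $j=\dim\sigma$, and let $\pi(O_i)\subset D$ represent a branch that
contains exactly one of $h$, $h^*$. Let $\gamma$ be an injective
parametrization of the lift of $h$ to $M_\sigma$. In local coordinates at
$\gamma(0)$ put
$$
\gamma_v(t)=\gamma(t)+t^mv,\qquad v\in\R^j,\ |v|\le1 .
$$
Let $q$ be a polynomial with zero set $V_{j-1}$, and take $m$ greater than
the order of $q\circ\rho_j\circ\gamma$ at $0$. Then for small
$\varepsilon$ the two connected sets
$$
A_\pm=\{\rho_j(\gamma_v(t));\ 0<\pm t<\varepsilon,\ |v|\le1\}
$$
lie in $D\cap(V_j\setminus V_{j-1})$. So each lies in a single stratum. By
\eqref{clopen} one of them is contained in $\pi(O_i)$ and the other is
disjoint from it. Hence the halves of each arc $\rho_j\circ\gamma_v$ are
opposite and broken, and they lie in $G$. Lemma \ref{dichotomy}, applied
to these arcs, gives $A_\pm\subset G$. For fixed $t\neq0$ the points
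$\gamma_v(t)$ fill a ball in $M_\sigma$. The same lemma now gives
$\sigma\subset\Lambda_\sigma\subset G$.

It follows that $Z_0=\bigcap_{G\in\G}G^\circ$ is the smallest member of
$\G$. By lemma \ref{branch}, $f$ sends broken half-arcs to broken
half-arcs, and distinct branches to distinct branches. So
$f\inv(Z_0)\in\G$, and $Z_0$ is invariant. Finally, a half-arc
$h\subset\Sigma$ lies in a branch. Either $h^*$ lies in the same branch,
or it is broken and lies in $Z_0$.
\end{proof}

\bigskip
\section{Proof of the Main Theorem}
\label{Proof}
\medskip

\begin{thm}\label{main}
Let $X$ be a locally compact symmetric semi-algebraic set and let
$f:X\to X$ be an injective symmetric map. If $f^k(X)$ is symmetric for
infinitely many $k$, then $f$ is a homeomorphism of $X$ onto itself.
\end{thm}

The converse is trivial. Call a subset of $X$ \emph{analytically
constructible} if near each point of $X$ it is a Boolean combination of
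analytic sets. Such subsets are symmetric, so we get the following.

\begin{cor}\label{analytic}
For an injective real analytic self-map $f$ of a real algebraic set $X$
the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a homeomorphism;
\item[(ii)] $f$ is surjective;
\item[(iii)] $f^k(X)$ is analytically constructible for infinitely many
$k$.
\end{enumerate}
\end{cor}

Images of $\AS$ sets by injective maps with $\AS$ graph are $\AS$ sets,
and every constructible category in the sense of \cite{parusinski} is
contained in $\AS$ \cite[Theorem 4.5, Proposition 4.6]{parusinski}. Hence
theorem \ref{main} contains the main theorem of that paper.

\begin{cor}[Parusi\'nski]
An injective continuous self-map with $\AS$ graph of a locally compact
$\AS$ set is a homeomorphism.
\end{cor}

\begin{proof}[Proof of theorem \ref{main}]
We use only the following consequence of the assumption.
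\begin{enumerate}
\item[($*$)] There are symmetric sets $B_1\supset B_2\supset\cdots$ in $X$
such that each $B_i$ contains some $f^k(X)$, and each $f^k(X)$ contains
some $B_i$.
\end{enumerate}
We show by induction on $n=\dim X$ that ($*$) implies two things: $f$ is
surjective, and $X$ is a finite union of closed invariant semi-algebraic
cycles. The theorem then follows from proposition \ref{criterion}. The
case $n\le0$ is clear. Let $n\ge1$ and keep the notation of section
\ref{Branches}.

\smallskip
\emph{Step 1. An invariant subset.} A stratum $\sigma\subset X$ is covered
by the finitely many closed symmetric sets $f\inv(\hat\tau)$. By lemma
\ref{dichotomy} it lies in one of them. So we may choose a stratum
$\alpha(\sigma)\subset X$ with
$f(\hat\sigma)\subset\widehat{\alpha(\sigma)}$. Let $Z$ be the union of
$Z_0$ and of all $\hat\sigma$ such that $\dim\alpha^k(\sigma)<n$ for every
$k\ge0$. Then $Z$ is a closed invariant symmetric union of strata, and
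$\dim Z<n$.

Any other stratum is sent by an iterate of $f$ into some $\hat\tau$ with
$\dim\tau=n$, and $\hat\tau\subset\Sigma\cup Z_0$ by proposition \ref{Z0}.
Hence the closed invariant symmetric set $X'=\Sigma\cup Z$ contains
$f^l(X)$ for some $l$. As $f^{k+l}(X)\subset f^k(X')\subset f^k(X)$,
condition ($*$) holds for $X'$ after omitting finitely many $B_i$. If
$f(X')=X'$, then $f^l(X)\subset f^l(X')$, and $X=X'$ by injectivity. We
may therefore assume that $X=\Sigma\cup Z$.

The set $U=X\setminus Z$ is symmetric, semi-algebraic and open in $X$, and
$f\inv(U)\subset U$. There is exactly one branch at each of its points, so
we identify $U$ with the open subset $\nu\inv(U)$ of $\tX$. Put
$$
K=\bigcap_kf^k(X)=\bigcap_iB_i .
$$
By injectivity $f(K)=K=f\inv(K)$.

\smallskip
\emph{Step 2. The sequence $U\cap B_i$ is eventually constant.} Put
$F_k=\tX\setminus\tilde f^k(\tX)$. By proposition \ref{openlift}, $F_k$ is
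closed and its complement is homeomorphic to $\tX$. Also
$F_k\cap U=U\setminus f^k(X)$.

Suppose that infinitely many of the disjoint symmetric sets
$C_i=U\cap(B_i\setminus B_{i+1})$ are non-empty, and let
$d=\limsup\dim C_i$. Omitting finitely many $B_i$, we may assume that
$\dim C_i\le d$ for all $i$. When $\dim C_i=d$, let $\Gamma_i$ be the
closure in $\tX$ of the $d$-dimensional part of $C_i$.

We claim that $\Gamma_i$ is a $d$-cycle. Triangulate $X$ compatibly with
$C_i$ and the strata. Consider a pair of $d$-simplices given by lemma
\ref{pairs}, with half-arcs $h$, $h^*$ of origin $p\in\tau$. These
half-arcs lie in $U$, so they are not broken, and they lie in the same
branch $b$. Hence the lifts of the two simplices are adjacent to the same
lift of $\tau$, the one through $(p,b)$. So every lift of $\tau$ is
adjacent to an even number of $d$-simplices of $\Gamma_i$, which proves
the claim.

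Choose $k_1$ with $f^{k_1}(X)\subset B_1$. The open set
$O=U\setminus F_{k_1}$ lies in $B_1$ and contains $C_i$ for all large $i$.
Given $r$, choose $r$ indices $i$ with $C_i\subset O$ and $\dim C_i=d$.
For large $k$ these $C_i$, and so the $\Gamma_i$, lie in $F_k$. For this
$k$ there is $m$ with
$$
F_k\cap O\subset C_1\cup\dots\cup C_m .
$$
A generic point of the $d$-dimensional part of a chosen $C_i$ is not
adherent to any other $C_j$ with $j\le m$. Near such a point
$F_k=\Gamma_i$. Lemma \ref{count} gives
$r\le\dim H_d(\tX)+\dim H_{d+1}(\tX)$. This is absurd, as $r$ is
arbitrary.

\smallskip
\emph{Step 3. We have $U\subset K$ and $f\inv(Z)=Z$.} Put
$$
Y=U\setminus K,\qquad E_k=U\cap f^{-k}(Z).
$$
The sets $\emptyset=E_0\subset E_1\subset\cdots$ are symmetric and closed
in $U$. From now on $k$ is large. By step 2, $Y$ is symmetric and equals
$F_k\cap U$, so it is closed in $U$. Since
$f^k(Y)\subset f^k(X)\setminus K\subset Z$, we have $Y\subset E_k$. By
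proposition \ref{openlift},
\begin{equation}\label{iso}
f^k:U\setminus E_k\to U\setminus Y\quad\text{is a homeomorphism.}
\end{equation}

\begin{lem}\label{thin}
For large $k$ the set $E_k\setminus Y$ is dense in $E_k$.
\end{lem}

\begin{proof}
The set $E_k$ is the union of the sets $Q_\sigma=U\cap f^{-k}(\sigma)$
over the strata $\sigma\subset Z\cap\Sigma$. The map
$f^k:Q_\sigma\to\sigma$ is an open embedding, because $\tilde f^k$ is open
and $\nu$ is a covering over $\sigma$.

Suppose first that some $B_i\cap\sigma$ is nowhere dense in $\sigma$. For
large $k$ the open set $f^k(Q_\sigma)$ lies in $B_i\cap\sigma$, so
$Q_\sigma$ is empty. Otherwise every $\sigma\setminus B_i$ is nowhere
dense in $\sigma$, by lemma \ref{dichotomy}. Then $K\cap\sigma$ is dense
in $\sigma$ by Baire's theorem. Hence $Q_\sigma\cap K=Q_\sigma\setminus Y$
is dense in $Q_\sigma$.
\end{proof}

For each $j\ge0$ the map $f^j$ is a homeomorphism of
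$(E_{j+1}\setminus E_j)\cap K$ onto $E_1\cap K$. These sets are
subanalytic, since $U\cap K$ is. Suppose that they are non-empty, of
dimension $e$. Then $\dim(E_k\setminus Y)=e$. Lemma \ref{thin} gives
$\dim E_k=e$ and $\dim Y<e$. So $H_e(Y)=0$, and \eqref{iso} and
\eqref{exact} give
$$
\dim H_{e+1}(U\setminus E_k)=\dim H_{e+1}(U\setminus Y)\le\dim H_{e+1}(U).
$$
On the other hand, $E_k$ is the disjoint union of the $k$ symmetric sets
$E_{j+1}\setminus E_j$, $j<k$, all of dimension $e$. By lemma \ref{pairs}
the closures in $U$ of their $e$-dimensional parts are $e$-cycles. Lemma
\ref{count} gives
$$
k\le\dim H_e(U)+\dim H_{e+1}(U)
$$
for all large $k$, which is absurd. Hence $E_k\setminus Y=\emptyset$. By
lemma \ref{thin}, $E_k$ is empty, and so is $Y\subset E_k$. This completes
step 3.

\smallskip
\emph{Step 4. Conclusion.} By step 3, $f^k(Z)=Z\cap f^k(X)$. So ($*$)
holds for $f|_Z$, with the sets $B_i\cap Z$. By the inductive assumption
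$f(Z)=Z$, and $Z$ is a finite union of closed invariant semi-algebraic
cycles. The same is then true of $X=\Sigma\cup Z$. Finally $f$ is
surjective, because $U\subset K$.
\end{proof}

\bigskip
\section{Continuous Bijections of Euler Sets}
\label{Euler}
\medskip

A locally compact semi-algebraic set $X$ is \emph{Euler} if the local
Euler characteristic $\chi(X,X\setminus x)$ is odd at every point. Real
algebraic sets are Euler by Sullivan's theorem \cite{sullivan}. Put
$$
A_d=\{x;\ \dim_xX=d\},\qquad X_{>d}=\{x;\ \dim_xX>d\}.
$$
Let $\Sigma_d$ be the closure of $A_d$ in $X$, and let
$\partial_d=\Sigma_d\setminus A_d=\Sigma_d\cap X_{>d}$. Then
$\dim\partial_d<d$. The set $X_{>d}$ is closed, and invariant under every
injective continuous self-map of $X$. At a point of a $(d-1)$-simplex of
$A_d$ that is a face of $m$ simplices of dimension $d$, the local Euler
characteristic is $\pm(m-1)$. So if $X$ is Euler then $A_d$ is a
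$d$-cycle.

\begin{thm}\label{reversible}
Let $X$ be a locally compact Euler semi-algebraic set and let $f:X\to X$
be any continuous bijection. Then $f$ is a homeomorphism if and only if
$\dim_{f(x)}X=\dim_xX$ for all $x$ in a dense subset of $X$. This holds in
each of the following cases:
\begin{enumerate}
\item[(i)] $X$ has pure dimension;
\item[(ii)] for each $d$, $\partial_d$ is empty or of dimension at most
$d-2$;
\item[(iii)] $\dim X\le2$.
\end{enumerate}
\end{thm}

A complex quasi-projective set is Euler and satisfies (ii), since each
$\Sigma_d$ is a union of irreducible components.

\begin{cor}
Let $X$ be a real algebraic set of pure dimension or of dimension at most
two, or a complex quasi-projective set. Then every continuous bijection
$X\to X$ is a homeomorphism.
\end{cor}

\begin{proof}[Proof of theorem \ref{reversible}]
If every $\Sigma_d$ is invariant, then so is every $\partial_d$, and $f$
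is a homeomorphism by proposition \ref{criterion}. The interior of $A_d$
in $X$ is dense in $\Sigma_d$. This gives the first statement and (i). It
remains to show that $\Sigma_d$ is invariant in cases (ii) and (iii).

\smallskip
(ii) Triangulate $X$, and let $\sigma$ be a $d$-simplex of $A_d$. The set
$\sigma\cap f^{-k}(\partial_d)$ is a countable union of compact sets that
embed in $\partial_d$. So it is empty or of topological dimension
$\le d-2$, and its complement in $\sigma$ is dense and connected
\cite[Chapters III and IV]{HW}. This complement is sent by $f^k$ into the
union of $A_d$ and $X_{>d}\setminus\partial_d$, which are disjoint and
closed in $X\setminus\partial_d$. Therefore
\begin{equation}\label{either}
f^k(\sigma)\subset\Sigma_d\quad\text{or}\quad f^k(\sigma)\subset X_{>d}.
\end{equation}

Suppose that $f(\sigma_0)\subset X_{>d}$ for a $d$-simplex $\sigma_0$ of
$A_d$. The set $f^{-k}(\sigma_0)$ is open in $X$ and disjoint from
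$X_{>d}$. By Baire's theorem it is not contained in the union of the
simplices of dimension $<d$. So it meets a $d$-simplex $\sigma_k$ of
$A_d$. Then $f^k(\sigma_k)\not\subset X_{>d}$. But $f^{k+1}$ sends a
non-empty open part of $\sigma_k$ into $X_{>d}\setminus\partial_d$, so
$f^{k+1}(\sigma_k)\subset X_{>d}$ by \eqref{either}. Hence the simplices
$\sigma_k$, $k\ge0$, are all distinct, which is impossible. By
\eqref{either}, $\Sigma_d$ is invariant.

\smallskip
(iii) The set $\Sigma_2$ is invariant. The inverse image of an isolated
point is isolated, so $f$ permutes the finite set $A_0$. Consequently
$f\inv(A_1)\subset A_1$. We have to show that the curve $\Gamma=\Sigma_1$
is invariant.

We first show that $f|_\Gamma$ is proper. Outside a compact set, $\Gamma$
is a disjoint union of open rays $R_1,\dots,R_m$. Each is open in $X$ and
has tails that are closed in $X$. By lemma \ref{domain}, $f$ maps
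$f\inv(R_i)\subset A_1$ homeomorphically onto $R_i$. The inverse image of
a closed tail of $R_i$ is thus a closed copy of $[0,\infty)$ in $\Gamma$.
So it contains a tail of some $R_j$, on which $f$ is proper. Distinct $i$
give distinct $j$, so every $j$ occurs, and $f|_\Gamma$ is proper. Its
image is closed and contains $A_1$, hence $\Gamma$. Thus $f\inv$ restricts
to a closed embedding $\Gamma\to\Gamma$.

Call $x\in\Sigma_2$ a \emph{book point} if $(\Sigma_2,x)$ is homeomorphic
to a finite union of half-planes with a common edge, at a point of that
edge. The other points of $\Sigma_2$ form a finite set $\Theta$. If
$x\in\Sigma_2$ and $f(x)$ is a book point, then by lemma \ref{simplicial}
the germ $f(\Sigma_2,x)$ is a union of some of the half-planes. So $x$ is
a book point too. Hence $f(\Theta)\subset\Theta$, and $f(\Theta)=\Theta$.

At a book point $x$ the number of half-planes is even, since $\Sigma_2$ is
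a cycle. So $\chi(\Sigma_2,\Sigma_2\setminus x)$ is odd. It differs from
$\chi(X,X\setminus x)$ by the number of half-edges of $\Gamma$ at $x$,
which is therefore even. Thus $\Gamma\setminus\Theta$ is a $1$-cycle, and
$f\inv$ embeds it in itself as a closed subset. By \eqref{exact} the
induced endomorphism of $H_1(\Gamma\setminus\Theta)$ is injective. This
space is finite-dimensional, so the endomorphism is surjective. The class
$[\Gamma\setminus\Theta]$ then restricts to zero on the complement of the
image, and this complement is empty. So
$f(\Gamma\setminus\Theta)=\Gamma\setminus\Theta$, and $\Gamma$ is
invariant.
\end{proof}

The local result \cite[Proposition 1.3 (ii)]{parusinski} also holds
without semi-algebraicity.

\begin{prop}\label{local}
Let $X$ be Euler. Every germ $f:(X,x)\to(X,x)$ of an injective continuous
map is the germ of a homeomorphism. Hence topological embeddings define a
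partial order on the homeomorphism types of germs of Euler sets.
\end{prop}

\begin{proof}
We argue by descending induction on $d$. Suppose that $f$ maps the germ of
$X_{>d}$ at $x$ onto itself. By injectivity $f$ then sends $A_d$ into
$A_d$ near $x$, and so $\Sigma_d$ into $\Sigma_d$. If $x\in\Sigma_d$, the
decreasing germs $f^k(\Sigma_d,x)$ are germs of unions of closed simplices
by lemma \ref{simplicial}. So two consecutive ones are equal, and
$f(\Sigma_d,x)=(\Sigma_d,x)$. Thus $f$ maps the germ of $X_{>d-1}$ onto
itself. In the end $f(X,x)=(X,x)$. For the last statement, compose two
embeddings that go in opposite directions.
\end{proof}

\bigskip
\section{Examples}
\label{Examples}
\medskip

\subsection{A real algebraic set that is not reversible}

The next theorem shows that the bounds in theorem \ref{reversible} (ii)
and (iii) are sharp. It also shows that in corollary \ref{analytic} one
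cannot replace ``analytic'' by ``$C^\infty$''.

\begin{thm}\label{counter}
Let $X\subset\R^4$ be the union of a hyperplane and a plane that meet
along a line. There is a continuous bijection $f:X\to X$ that is not a
homeomorphism. It can be chosen semi-algebraic, or else as the restriction
of a $C^\infty$ map of $\R^4$. The same holds for $X\times\R^m$, and so in
every dimension $\ge3$.
\end{thm}

The plane will be made to cover a surface in the hyperplane that ends on
itself, and whose removal does not change the hyperplane. A related idea
underlies Whyburn's continuous bijection onto $\R^3$ that is not a
homeomorphism \cite{whyburn}.

\begin{proof}
We treat both cases together. All auxiliary functions are taken continuous
semi-algebraic in the first case and $C^\infty$ in the second. Let
$$
c(s)=(s^2,s^3-s,s),\qquad T=c(\R),\qquad T_-=c((-\infty,-1)).
$$
The curve $T$ is a polynomial graph over the $z$-axis. So after a
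polynomial change of coordinates $X=(\R^3\times0)\cup(T\times\R)$. Let
$e_3=(0,0,1)$ and
$$
Y=\{c(s)-te_3;\ s>-1,\ t\ge0\}\subset\R^3 .
$$
The plane curve $(s^2,s^3-s)$ has a single double point, at $s=\pm1$.
Hence the parametrization of $Y$ by $(s,t)$ is injective. Since
$c(-1)-te_3=c(1)-(t+2)e_3$, the set $Y$ is closed and $T\setminus Y=T_-$.

We first construct a homeomorphism (in the second case a diffeomorphism)
$$
g:\R^3\to\R^3\setminus Y,\qquad g(T)=T_- .
$$
Let $u\ge0$ be a function on $\R^3$ with zero set $Y$ that is
non-decreasing in $z$. In the first case take the distance to $Y$. In the
second take $u(p)=\int_0^\infty v(p-te_3)\,dt$, where $v\ge0$ is a
Schwartz function with zero set $Y$. Put $\Phi(p)=p-e_3/u(p)$. Each
vertical line meets $\R^3\setminus Y$ in an open interval unbounded above,
and $\Phi$ maps this interval increasingly onto the whole line. So
$\Phi:\R^3\setminus Y\to\R^3$ is a homeomorphism. In the second case it is
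a diffeomorphism, as its Jacobian is at least $1$.

We have $\Phi(c(s))=(s^2,s^3-s,\psi(s))$ for $s<-1$, where
$\psi(s)\to-\infty$ as $s\to-1$. We straighten this curve by Klee's trick
\cite{klee}. The map $s\mapsto(s^2,\psi(s))$ is a closed embedding of
$(-\infty,-1)$ in the $(x,z)$-plane. Take a Nash diffeomorphism
$\lambda:(-\infty,-1)\to\R$, and extend $\lambda(s)-s^3+s$ from this plane
curve to a function $\mu(x,z)$ on the plane. The shear
$y\mapsto y+\mu(x,z)$ turns $\Phi(T_-)$ into a graph over the whole
$y$-axis. Two more shears and a permutation of coordinates carry this
graph onto $T$. The inverse of the resulting map is $g$.

Write $g(c(s))=c(-1-r(s))$, where $r:\R\to(0,\infty)$ is a homeomorphism.
Choose a path $w\mapsto(\xi(w),\eta(w))$, $w\in\R$, on the unit circle,
whose polar angle $\theta(w)$ increases strictly from $-\pi/2$ to $2\pi$,
with $\theta(0)=\pi$. Let $\kappa$ be an increasing homeomorphism of $\R$
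with $\kappa(0)=0$. In the second case we take $\kappa$ flat at $0$. With
$a=r(s)\xi(w)$ and $b=r(s)\eta(w)$, define
$$
f(p,0)=(g(p),0),\qquad
f(c(s),w)=\begin{cases}
\big(c(a-1),\ \kappa(b)\big)&\text{if }\theta(w)\ge0,\\[2pt]
\big(c(a-1)+\kappa(b)e_3,\ 0\big)&\text{if }\theta(w)\le0.
\end{cases}
$$
The formulas agree where $w=0$ and where $\theta(w)=0$, so $f$ is
continuous. In the second case $f$ is $C^\infty$ on the hyperplane and on
the plane, and hence extends smoothly to $\R^4$.

The hyperplane is sent bijectively onto $(\R^3\setminus Y)\times0$. For
$\theta\le0$ the point $(a,b)$ runs once over $\{a>0,\ b\le0\}$, so this
part of $T\times\R$ is sent bijectively onto $Y\times0$. For $\theta>0$,
$\theta\ne\pi$, the point $(a,b)$ runs once over $\{b\ne0\}$, so this part
is sent bijectively onto $T\times(\R\setminus0)$. Thus $f$ is a bijection.
It sends some points of local dimension $2$ to points of local dimension
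$3$, so it is not a homeomorphism. For $X\times\R^m$ take the product of
$f$ with the identity.
\end{proof}

\subsection{Finitely many images do not suffice}

Let $\varphi(y)=y+\sqrt{1+y^2}$, a Nash diffeomorphism
$\R\to(0,\infty)$. On $X=S^1\times\C$ consider
$$
f(\zeta,x+iy)=\big(\zeta^2,\ \zeta(x+i\varphi(y))\big).
$$
The fibres over $\zeta$ and $-\zeta$ go onto two opposite open half-planes
in the fibre over $\zeta^2$. So $f$ is an injective Nash map, and its
image is the proper Zariski open set $\{(z,w);\ w\ne z\bar w\}$. Now take
$m$ copies of $X$ and permute them cyclically, applying $f$ on one of them
and the identity on the others. The first $m$ iterates of this map have
Zariski open images. So in theorem \ref{main} no fixed finite set of
values of $k$ is enough for all $X$.

\subsection{Symmetry is needed for surjectivity}

By theorem \ref{reversible}, a continuous bijection of a pure-dimensional
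algebraic set is a homeomorphism whether or not it is symmetric. This does
not extend to the implication (iii)$\Rightarrow$(ii) of corollary
\ref{analytic}. Let $X=\{yz=0\}\subset\R^3$. On the plane $z=0$ put
$f(x,y,0)=(-\varphi(-x),y,0)$. Let $I_+=(0,1)$, $I_-=(1,\infty)$ and
\begin{align*}
P_\pm={}&\{y=0,\ \pm z>0\}\cup\{z=0,\ x>0,\ \pm y>0\}\\
&\cup\{y=z=0,\ x\in(-\infty,0)\cup I_\pm\}.
\end{align*}
Each $P_\pm$ consists of an open half-plane and an open quadrant joined
along $I_\pm$, together with the negative $x$-axis. So it is homeomorphic
to a closed half-plane whose edge is the negative $x$-axis. Extend $f$ by
homeomorphisms $\{y=0,\ \pm z\ge0\}\to P_\pm$. The resulting map is
injective and continuous, and it omits exactly the $y$-axis and the point
$(1,0,0)$. Thus $X\setminus f^k(X)$ consists of $k$ lines and $k$ points,
and every $f^k(X)$ is Zariski open.

\subsection{Local compactness is needed}

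The set $X=\{x\ne0\}\cup\{(0,0)\}\subset\R^2$ is algebraically
constructible, and $(x,y)\mapsto(x,xy)$ is a bijection of $X$. Its inverse
sends $(t,t)$ to $(t,1)$ for $t\neq0$, and so is not continuous at the
origin.

\end{document}
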